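\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\wa}{\mathsf a}
\newcommand{\wb}{\mathsf b}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Constellations and hypermaps of any genus]{Constellations and hypermaps
of any genus: a closed form for the two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count hypermaps of arbitrary genus with a marked vertex and a marked edge at
oriented distance at most $i$. When the face degrees are bounded, we prove that
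the generating function is, for $i$ large enough, a rational function of $i$ and
of finitely many exponentials $y^i$ that do not depend on the genus. The proof
compares a noncommutative Hankel formula with an expansion obtained from
mobiles. The result applies in particular to $p$-constellations, for every $p$.
\end{abstract}
\maketitle

\section{Introduction}

The two-point function of a family of maps counts them according to the distance
between two marked points. In the planar case it often has a closed form, as
discovered by \cite{BDG03a} and explained through continued fractions by
\cite{BG12}. For constellations with their oriented distance, such a form was
conjectured, see \cite{DF05}. \cite{AB12} related the problem to multicontinued
fractions and generalized Hankel determinants, which they evaluated for Eulerian
triangulations. The conjecture was then proved by \cite{BEGO}, who treated all
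planar hypermaps with bounded face degrees. Theirs is the closest earlier result
to ours.

In this paper, we remove the assumption of planarity. The bijections with
labeled trees extend to higher genus \citep{CMS09,Cha09}, and \cite{Gui10} used
them to compute the scaling limit of the two-point function of toroidal
quadrangulations. At the discrete level they lead to nested sums over labels,
whose depth grows with the genus. We show that these sums always collapse, for
all the hypermaps considered by \cite{BEGO} and in every genus. Rather than
evaluating them, we extract from them an asymptotic expansion at large
distance. Independently, a Hankel-type formula valid in any genus yields a
linear recurrence with polynomial coefficients. The recurrence forces the
expansion to terminate and to be exact. Precise statements and the plan of the
proof are given below.

\section{Definitions and main results}
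\label{sec:main}

A \emph{map of genus $g$} is a cellular embedding of a connected graph in the
closed oriented surface of genus $g$, up to orientation-preserving
homeomorphism. It is a \emph{hypermap} if its faces are black or white and every
edge separates a black face from a white one. We orient each edge so that the
white face lies on its right.

\begin{Def}
Let $p\geq1$. A hypermap is \emph{$p$-periodic} if its vertices can be colored by
$\Z/p\Z$ so that the color increases by $1$ along every edge. For $p\geq2$, it
is a \emph{$p$-constellation} if moreover its black faces have degree $p$.
\end{Def}

Every hypermap is $1$-periodic. A $p$-periodic hypermap has exactly $p$
colorings, and its face degrees are multiples of $p$. We fix $p$, and give the
weight $x_k$ (resp.\ $\tilde x_k$) to each white (resp.\ black) face of degree
$kp$. Only finitely many weights are nonzero. We set
\[
U(\xi)=\sum_k x_k\xi^{kp-1},\qquad \tilde U(\eta)=\sum_k\tilde x_k\eta^{kp-1},
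\]
and we exclude trivial cases by assuming that the degrees $q$ of $U$ and
$\tilde q$ of $\tilde U$ are positive.

In a \emph{pointed} hypermap, one vertex is distinguished, and the \emph{type} of
a vertex $v$ is the least length of an oriented path from that vertex to $v$. An
edge has type $j\to k$ if it goes from a vertex of type $j$ to one of type $k$.
For $i\geq1$, let $V_i^{(g)}$ be the generating function of pointed $p$-periodic
hypermaps of genus $g$ with a root edge of type $j-1\to j$, where $j\leq i$. We
add $1$ to it when $g=0$, and write $V_i=V_i^{(0)}$. Taking mirror images
reverses all edges, so for constellations this is the series $V_i$ of
\cite{AB12}.

The limit $V=\lim V_i$ is determined, together with two Laurent polynomials
$\xi$ and $\eta$, by the system
\begin{equation}\label{eq:curve}
\xi(z)=\frac Vz+[\tilde U(\eta(z))]_{\geq0},\qquad
\eta(z)=z+[U(\xi(z))]_{\leq0},\qquad
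V=1+V\,[z^1]U(\xi(z)),
\end{equation}
where the brackets select powers of $z$, see Section~\ref{sec:mobiles}. We also
introduce
\begin{equation}\label{eq:u}
u_i=\prod_{j>i}\left(\frac{V_j}V\right)^{j-i},\qquad\text{so that}\qquad
V_i=V\,\frac{u_{i-1}u_{i+1}}{u_i^2}.
\end{equation}
Up to normalization, $u_i$ is the planar tau function, which \cite{BEGO} express
as a determinant of fixed size.

Let $\K$ be the completion of the field of complex Puiseux series in one
variable, with its ultrametric absolute value. It is algebraically closed. We
take the weights in $\K$, with $|x_k|,|\tilde x_k|<1$, so that all generating
functions converge. This covers algebraically independent weights. Let $\F$ be
the algebraic closure in $\K$ of the field generated by the weights over
$\mathbb Q$. It contains the coefficients of $\xi$ and $\eta$, since the Jacobian
of \eqref{eq:curve} is invertible. Our main result is the following.

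\begin{thm}\label{thm:main}
There exist $y_1,\dots,y_D\in\F$, with $0<|y_m|<1$, such that the following
holds.
\begin{enumerate}
\item Each $y_m$ satisfies $\xi(z)=\xi(y_mz)$ and $\eta(z)=\eta(y_mz)$ for some
$z\neq0$.
\item For every $g\geq0$ there is
$\Phi_g\in\F[t,w_1^{\pm1},\dots,w_D^{\pm1}]$ such that, for all but finitely many
$i$,
\begin{equation}\label{eq:main}
V_i^{(g)}=\frac{\Phi_g(i,y_1^i,\dots,y_D^i)}{u_i^{4g+2}}.
\end{equation}
\item There is $\Phi$ in the same ring such that
$u_i=\Phi(i,y_1^i,\dots,y_D^i)$ for all but finitely many $i$.
\end{enumerate}
\end{thm}

Thus the exponentials come from the double points of the planar curve
$(\xi,\eta)$, and the denominator is a power of the planar one. We do not obtain
sharp bounds on the degree of $\Phi_g$, and we do not know whether
\eqref{eq:main} always holds from $i=1$ on. All values of $i$ are however covered
by a determinantal formula, which is the first step of the proof and which we
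now describe.

A \emph{polygon} has sides $\wa$, oriented clockwise, and sides $\wb$, oriented
counterclockwise. Its corners are colored by $\Z/p\Z$, and the color increases by
$1$ along each oriented side. A polygon with no side is an isolated vertex. White
faces are the polygons $\wa^{kp}$ and black faces are the polygons $\wb^{kp}$. A
\emph{gluing} of a family of polygons matches the sides $\wa$ with the sides
$\wb$, respecting orientations and colors. A \emph{boundary} is an unweighted
polygon with a distinguished corner, of color $0$ unless otherwise stated. We
encode it by the word read clockwise from that corner.

Let $F_g(w_1,\dots,w_b)$ be the generating function of maps of genus $g$ glued
from the boundaries $w_1,\dots,w_b$ and any number of white and black faces. It
is zero if some $w_l$ cannot be colored. Define $\widehat F_\chi(w_1,\dots,w_b)$
likewise, allowing several components, each containing a boundary, and
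prescribing the value $\chi$ of
$\#\text{vertices}-\#\text{edges}+\#\text{weighted faces}$. This is a finite sum
of products of series $F_g$. We set
\[
H_{jk}=F_0(\wa^j\wb^k),\qquad H^{(i)}=(H_{jk})_{0\leq j,k<i}.
\]
When all weights vanish, $H^{(i)}$ is the identity matrix.

Let $X_{jk}$ ($j,k\geq0$) be noncommuting symbols. We define a linear form on
polynomials in these symbols by $\Theta_g(1)=\mathbf 1_{g=0}$ and
\begin{equation}\label{eq:theta}
\Theta_g(X_{j_1k_1}\cdots X_{j_mk_m})=\sum_\sigma\widehat F_{m-2g}(w_\sigma).
\end{equation}
Here $\sigma$ runs over the permutations of $\{1,\dots,m\}$ such that
$(1\,2\cdots m)^{-1}\sigma$ has a single cycle. The list $w_\sigma$ contains one
word $\wa^{j_l}\wb^{k_l}\wa^{j_{\sigma(l)}}\wb^{k_{\sigma(l)}}\cdots$ for each cycle
$(l\ \sigma(l)\cdots)$ of $\sigma$. Finally, let
$X^{(i)}=(X_{jk})_{0\leq j,k<i}$ and consider the Schur complements
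\begin{equation}\label{eq:h}
h_i=X_{ii}-\sum_{j,k<i}X_{ij}\,(X^{(i)})^{-1}_{jk}\,X_{ki},
\qquad\text{which satisfy}\qquad h_{i-1}^{-1}=(X^{(i)})^{-1}_{i-1,i-1}.
\end{equation}
Inverses are expanded as power series in the symbols
$\dot X_{jk}=X_{jk}-H_{jk}$.

\begin{thm}\label{thm:det}
The form $\Theta_g$ vanishes on the monomials of degree more than $4g$ in the
$\dot X_{jk}$, hence it extends to power series. For all $g\geq0$ and $i\geq1$, we
have
\[
V_i^{(g)}=\Theta_g\bigl(h_i\,h_{i-1}^{-1}\bigr).
\]
In particular $V_i=\det H^{(i+1)}\det H^{(i-1)}/(\det H^{(i)})^2$.
\end{thm}

We prove this theorem in Section~\ref{sec:gauss}. It plays in genus $g$ the role
of the inversion formula of \citet[Theorem~3 and Corollary~4]{AB12}.

A sequence is \emph{P-recursive} if it satisfies a nontrivial homogeneous linear
recurrence with polynomial coefficients. In Section~\ref{sec:rec} we deduce the
following from Theorem~\ref{thm:det}.

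\begin{prop}\label{prop:rec}
Let $\tau_i=V^{-i(i+1)/2}\det H^{(i)}$. The series $\sum\tau_it^i$ belongs to
$\F(t)$. For every $g$, the sequence $\tau_i^{4g+2}V_i^{(g)}$ takes its values in
$\F$ and is P-recursive.
\end{prop}

Given $y_1,\dots,y_D$, let $\Gamma$ be the subgroup of $\K^*$ that they generate.
An \emph{exponential polynomial} is a finite sum
$\sum_{\mu\in\Gamma}c_\mu(i)\mu^i$ with $c_\mu\in\K[t]$. Let $\cE$ be the set of
sequences which, for every $\rho>0$, are of the form (exponential polynomial)
$+\,O(\rho^i)$. It is a ring, stable under shifts and under changing finitely
many terms. In Section~\ref{sec:mobiles} we establish the next proposition, and
combine it with Proposition~\ref{prop:rec} to get Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exp}
There exist $y_1,\dots,y_D\in\F$, with $0<|y_m|<1$ and satisfying item (1) of
Theorem~\ref{thm:main}, such that $(u_i)$ and all the sequences $(V_i^{(g)})$
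belong to $\cE$.
\end{prop}

Section~\ref{sec:appl} spells out the case of constellations.

\section{Gaussian matrices and Hankel determinants}
\label{sec:gauss}

In this section the weights are formal variables, and we prove
Theorem~\ref{thm:det}. We use the Krylov subspaces of a Gaussian matrix. For the
Gaussian unitary ensemble, the corresponding tridiagonal reduction was related
to planar mobiles by \cite{AAM14}.

Fix $i,n\geq1$ and let $N\geq n(i+1)$. Consider row vectors in
$\bigoplus_{c\in\Z/p\Z}\mathbb C^N$, and let $E_c$ be the projector on the summand
of color $c$. Let $M$ be a square matrix supported on the blocks $(c,c+1)$, and
$\phi$ a matrix with $n$ rows supported on color $0$. All their other entries
being zero, those in the support are independent circular complex Gaussians of
variance $1/N$.

Let $\Pi_r$ be the orthogonal projector on the \emph{orthogonal complement} of
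the rows of $\phi,\phi M,\dots,\phi M^r$, with $\Pi_r=1$ for $r<0$. It commutes
with the $E_c$, and $\Pi_r\Pi_s=\Pi_{\max(r,s)}$. For $r\leq i$ these rows are
almost surely independent, because they are so for a suitable choice of $\phi$
and $M$ with entries in $\{0,1\}$. Hence
\begin{equation}\label{eq:rank}
\tr(E_c\Pi_r)=N-n\nu_c(r),\qquad
\nu_c(r)=\#\{j:0\leq j\leq r,\ j\equiv c \bmod p\}.
\end{equation}

A polygon is \emph{marked} if each corner $\kappa$ carries an integer
$r_\kappa\leq i$. Its \emph{trace} is the trace of the clockwise product of $M$ for
each side $\wa$, of $M^*$ for each side $\wb$, and of $E_c\Pi_r$ for each corner of
color $c$ and mark $r$. In a gluing of marked polygons, we associate with each
vertex $v$ its color $c(v)$ and the number
\[
r(v)=\max_\kappa\,\bigl(r_\kappa-d(v,\kappa)\bigr),
\]
where $d(v,\kappa)\leq\infty$ is the least length of an oriented path from $v$ to
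the vertex of $\kappa$.

\begin{lem}\label{lem:wick}
The expectation of the product of the traces of finitely many marked polygons is
\[
\sum_{\text{gluings}}N^{-\#\text{edges}}
\prod_{v}\bigl(N-n\nu_{c(v)}(r(v))\bigr).
\]
\end{lem}

\begin{proof}
We use induction on the number of sides. By \eqref{eq:rank}, polygons with no
side factor out of both expressions, so we discard them. Let $\kappa$ be a corner
whose mark $r$ is maximal, and condition on $\phi,\phi M,\dots,\phi M^r$. This
fixes all the projectors involved, as well as $(1-\Pi_{r-1})M$.

Conditionally, $\Pi_{r-1}M$ has the law of $\Pi_{r-1}M'$, where $M'$ is an
independent copy of $M$. Indeed, the conditioning reveals successively the action
of $M$ on rows that are already known, and orthogonal components of a Gaussian
matrix are independent. This is a standard argument, used for instance by
\cite{Bol14}.

We have $M\Pi_r=\Pi_{r-1}M\Pi_r$ and $M^*\Pi_r=M^*\Pi_{r-1}\Pi_r$. Both matrices
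are therefore conditionally centered Gaussian. Their only nonzero conditional
covariances with the entries of $M$ and $M^*$ are
\begin{align*}
\E\bigl[(E_cM\Pi_r)_{\alpha\beta}\,M^*_{\gamma\delta}\bigr]
&=N^{-1}(E_c\Pi_{r-1})_{\alpha\delta}\,(E_{c+1}\Pi_r)_{\gamma\beta},\\
\E\bigl[(E_cM^*\Pi_r)_{\alpha\beta}\,M_{\gamma\delta}\bigr]
&=N^{-1}(E_c)_{\alpha\delta}\,(E_{c-1}\Pi_r)_{\gamma\beta}.
\end{align*}
Apply Gaussian integration by parts to the side preceding $\kappa$. We get a sum
over the sides to which it can be glued. In each term the resulting edge $e$ is
deleted, with a factor $N^{-1}$, and corners that merge keep the larger of their
marks. Moreover, if $e$ points towards $\kappa$, the mark of the merged corner at
its origin is raised to $r-1$ if it was smaller.

It remains to see that, in any gluing containing $e$, this operation preserves
the numbers $r(v)$. Since $r$ is maximal, a path that visits the vertex of
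$\kappa$ may be stopped at its first visit without loss. Such a path uses $e$
only if $e$ points towards $\kappa$, and only as its last step. The new mark
$r-1$ accounts exactly for these paths.
\end{proof}

For a random variable $f$, define the formal power series in the weights
\[
\langle f\rangle=\frac{\E[fe^{N\mathcal S}]}{\E[e^{N\mathcal S}]},\qquad
\mathcal S=\sum_k\frac{x_k\tr M^{kp}+\tilde x_k\tr (M^*)^{kp}}{kp}.
\]
As usual, the exponential supplies the weighted faces, and the denominator
removes the components made of such faces only. Consider
\[
Z=\tr(M\Pi_{i-1}M^*)-\tr(\Pi_{i-1}M\Pi_{i-1}M^*).
\]

\begin{lem}\label{lem:Z}
Each coefficient of $\langle Z\rangle$ is a polynomial in $n$ and $1/N$, and
$[nN^{-2g}]\langle Z\rangle=V_i^{(g)}$.
\end{lem}

\begin{proof}
Both traces correspond to a boundary $\wa\wb$, of any color, whose two sides go
from a vertex $v_1$ to a vertex $v_2$. Write $d_1=d(v,v_1)$ and $d_2=d(v,v_2)$. By
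Lemma~\ref{lem:wick} and Euler's relation, a colored map of genus $g$ with this
boundary contributes its weight times
\[
N^{1-2g}\left(\prod_v\Bigl(1-\frac nN\nu_{c(v)}(i-1-d_2)\Bigr)
-\prod_v\Bigl(1-\frac nN\nu_{c(v)}(i-1-\min(d_1,d_2))\Bigr)\right).
\]
Summed over the $p$ colorings, the term linear in $n$ is
\[
nN^{-2g}\sum_v\bigl((i-\min(d_1,d_2))_+-(i-d_2)_+\bigr).
\]
Since $d_2\leq d_1+1$, the summand is $1$ if $d_2=d_1+1\leq i$, and $0$ otherwise.
We point the map at $v$ and collapse the boundary into a root edge. The map in
which the two boundary sides are glued together gives the extra term $1$ of
$V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We substitute for $X_{jk}$ the $n\times n$ matrix $\phi M^j(M^*)^k\phi^*$. Let
$\Psi$ be the matrix with block rows $\phi M^j$, $0\leq j<i$. Then
$X^{(i)}=\Psi\Psi^*$ and $1-\Pi_{i-1}=\Psi^*(X^{(i)})^{-1}\Psi$. The only nonzero
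block of $\Psi M\Pi_{i-1}M^*\Psi^*$ is the last diagonal one, which is $h_i$.
Therefore
\begin{equation}\label{eq:Zh}
Z=\tr(h_ih_{i-1}^{-1}).
\end{equation}

Next, apply Wick's formula for $\phi$ to
$\tr(X_{j_1k_1}\cdots X_{j_mk_m})$. Pairing the $l$-th factor $\phi^*$ with the
$\sigma(l)$-th factor $\phi$ produces $N^{-m}$, the traces of the boundaries
$w_\sigma$, and one factor $n$ per cycle of $(1\,2\cdots m)^{-1}\sigma$. Hence,
for every noncommutative polynomial $f$,
\begin{equation}\label{eq:thetaN}
\Theta_g(f)=[nN^{-2g}]\,\langle\tr f\rangle.
\end{equation}

From now on $n$ is fixed, $N\to\infty$, and estimates are understood
coefficientwise in the weights. Given $M$, a joint cumulant of $m$ entries of the
$X_{jk}$ is $N^{1-m}$ times a sum of normalized traces $N^{-1}\tr(\cdot)$. A joint
cumulant of $l$ normalized traces for $\langle\cdot\rangle$ counts connected maps
with $l$ boundaries, so it is $O(N^{2-2l})$. By the law of total cumulance, a
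joint cumulant of $m$ entries for $\langle\cdot\rangle$ is $O(N^{1-m})$. As
$\langle\dot X_{jk}\rangle=O(N^{-2})$, we conclude that
\begin{equation}\label{eq:moments}
\bigl\langle\text{product of $m$ entries of the }\dot X_{jk}\bigr\rangle
=O(N^{-m/2}).
\end{equation}
With \eqref{eq:thetaN}, this proves the first assertion of the theorem.

We must finally justify expanding \eqref{eq:Zh} under the expectation. It is a
rational function of the entries of $X=X^{(i+1)}$, regular at $X=1$. Let $Z_m$ be
its Taylor polynomial of degree $m-1$ at that point. Since
$0\leq Z\leq\tr MM^*$, there is a constant $C$, independent of $N$, such that
\[
|Z-Z_m|\leq C\,(1+\tr MM^*)\,\|X-1\|^m,
\]
whether or not $X$ is close to $1$. In every $L^s$, $s<\infty$, traces of words in
$M,M^*$ are $O(N)$, and $\|X-1\|=O(N^{-1/2})$ by \eqref{eq:moments} at zero
weights. So the terms of degree at most $e$ in the weights of
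$\langle Z-Z_m\rangle$ are $O(N^{2e+1-m/2})$, which is $o(N^{-2g})$ for $m$ large.

Now expand $Z_m$ in the entries of the $\dot X_{jk}$. By \eqref{eq:moments}, the
terms of degree more than $4g$ contribute $o(N^{-2g})$. The other terms agree with
those of the expansion of $\tr(h_ih_{i-1}^{-1})$ up to degree $m-4g-1$ in the
weights. Letting $m$ grow, we see that $[N^{-2g}]\langle Z\rangle$ may be computed
from this expansion, truncated at degree $4g$. This holds for all $n$, so we may
extract the coefficient of $n$, and apply Lemma~\ref{lem:Z} and
\eqref{eq:thetaN}.
\end{proof}

\section{Mixed boundaries and linear recurrences}
\label{sec:rec}

In this section we prove Proposition~\ref{prop:rec}. A series is called
algebraic if it is so over the field of rational functions with coefficients in
$\F$. Its coefficients then lie in $\F$. Set
\[
Y(\xi)=U(\xi)+\sum_{j\geq0}F_0(\wa^j)\,\xi^{-j-1}.
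\]
We use two known facts about white boundaries.
\begin{itemize}
\item[(A)] We have $Y(\xi(z))=\eta(z)$ as Laurent series in $z$.
\item[(B)] For all $g$ and $b$, the series
$\sum F_g(\wa^{j_1},\dots,\wa^{j_b})\prod_l\xi_l^{-j_l-1}$ is algebraic.
\end{itemize}
Fact (A) is the planar solution of the two-matrix model, see
\citet[Chapter~8]{Eyn16}, and \cite{AB26} for a bijective proof. Fact (B) follows
from the disk formula, the cylinder formula and the topological recursion of
\citet[Section~2]{BCCG}, for a polynomial content weight of degree $p$. Their
recursion is proved for generic parameters. This suffices, as one may specialize
the parameters one at a time in an irreducible annihilating polynomial.

The next lemma extends (B) to mixed boundaries. These were studied in the
two-matrix model by \cite{EO08}. We include a proof, by the kernel method, which
takes the colors into account.

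\begin{lem}\label{lem:alg}
Fix $g$, and boundaries of the form $\wa^j$ or
$\wa^{j_1}\wb^{k_1}\cdots\wa^{j_m}\wb^{k_m}$, with prescribed numbers of blocks and
prescribed colors of their distinguished corners. Let $\mathcal F$ be the sum of
$F_g$ over all nonnegative exponents, with a factor $\xi_l^{-j_l-1}$ or
$\eta_l^{-k_l-1}$ for each block, each block having its own variable. Then
$\mathcal F$ is algebraic.
\end{lem}

\begin{proof}
We use induction on the triple (genus, number of boundaries, number of
$\wb$-blocks), ordered lexicographically. Without $\wb$-blocks the claim is (B).
Otherwise, consider a boundary starting with $\wa^{j_1}\wb^{k_1}$. When
$k_1\geq1$, delete the edge carrying its first side $\wb$. There are three cases.
\begin{itemize}
\item The other side belongs to a white face of degree $kp$. Then $\wb$ is
replaced by $\wa^{kp-1}$.
\item It belongs to the block $\wa^{j_1}$, and the sides between the two bound a
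planar component with no other boundary.
\item In all other situations, two boundaries merge, or the genus drops, or the
map splits in two. Every resulting component has a smaller triple. Indeed, if
one of them keeps the genus and the number of boundaries, the other is a disk,
and this disk takes a $\wb$-block with it unless we are in the second case.
\end{itemize}
The first two cases contribute $[U(\xi_1)\mathcal F]_{<0}$ and
$(Y(\xi_1)-U(\xi_1))\mathcal F$ to $\eta_1\mathcal F$, the bracket referring to
$\xi_1$. We obtain
\begin{equation}\label{eq:tutte}
(\eta_1-Y(\xi_1))\,\mathcal F=\mathcal R-\mathcal P,\qquad
\mathcal P=[U(\xi_1)\mathcal F]_{\geq0},
\end{equation}
where $\mathcal R$ gathers the third case and the terms with $k_1=0$.

The series $\mathcal R$ is built from series with smaller triples by sums,
products, identifications of variables (when a block is cut), divided differences
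(when two blocks merge), and restrictions of exponents modulo $p$ (to follow the
colors). So it is algebraic. The equation $Y(\xi_1)=\eta_1$ has $q$ distinct
algebraic solutions for which $1/\xi_1$ is a series in $\eta_1^{-1/q}$ without
constant term. They may be substituted in \eqref{eq:tutte}. Since $\mathcal P$ is
a polynomial of degree less than $q$ in $\xi_1$, it is algebraic by Lagrange
interpolation. Hence so is $\mathcal F$.
\end{proof}

We now turn to the inverse of $H^{(i)}$. Define lower triangular matrices by
\[
A_{jk}=[z^{j+1}]\,\xi(z)^{-k-1},\qquad
\tilde A_{jk}=[z^{-j-1}]\,\eta(z)^{-k-1},
\]
expanding at $0$ and at $\infty$ respectively. Their generating series are
rational, $A_{jj}=V^{-j-1}$ and $\tilde A_{jj}=1$. Let $T=AH\tilde A^{\mathsf t}$,
and let $T^{(i)}$ be its upper left corner of size $i$. Then
$\det T^{(i)}=\tau_i$, and
\begin{equation}\label{eq:inverse}
\tau_i\,(H^{(i)})^{-1}_{jk}
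=\sum_{l,m<i}\tilde A_{lj}\,(\adj T^{(i)})_{lm}\,A_{mk}.
\end{equation}

\begin{lem}\label{lem:band}
The series $\sum_i\tau_it^i$ and
$\sum_i\sum_{j,k<i}(\adj T^{(i)})_{jk}\,t^is_1^js_2^k$ are rational, with
coefficients in $\F$.
\end{lem}

\begin{proof}
For $\mathcal H(\xi,\eta)=\sum H_{jk}\xi^{-j-1}\eta^{-k-1}$, equation
\eqref{eq:tutte} holds with $\mathcal R=Y-U$. Thus
$(\eta-Y(\xi))(1+\mathcal H)$ is a polynomial of degree $q$ in $\xi$. Its leading
coefficient is $-x_*$, where $x_*$ is that of $U$.

Substitute $\xi=\xi(z)$ and $\eta=\eta(w)$, with $z$ near $0$ and $w$ near
$\infty$, and write
\[
\eta(z)-\eta(w)=z^{-q}(z-w)\prod_{m=1}^q(z-z_m).
\]
The elementary symmetric functions of the $z_m$ are polynomials in $1/w$ without
constant term, and $-w\prod(-z_m)=x_*V^q$. By (A), the roots of our polynomial are
the $\xi(z_m)$. It follows that
\[
1+\mathcal H(\xi(z),\eta(w))=\frac{\Lambda}{1-z/w},\qquad
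\Lambda=\prod_{m=1}^q\left(-\frac{zz_m}V\cdot\frac{\xi(z)-\xi(z_m)}{z-z_m}\right).
\]
Each factor of $\Lambda$ is a polynomial in $z$ and $z_m$, so
$\Lambda\in\F[z,1/w]$. Now $T_{jk}$ is the coefficient of $z^{j+1}w^{-k-1}$ in the
above series. Hence $T$ is a band matrix, and $T_{jk}$ depends only on $j-k$
except for finitely many entries.

Up to the sign $(-1)^{j+k}$, the entry $(\adj T^{(i)})_{jk}$ is the determinant of
$T^{(i)}$ with row $k$ and column $j$ deleted. This matrix again has bounded
bandwidth. Expand its determinant by choosing a column for each row in turn. The
weight of a choice, and the number of inversions it creates, depend only on which
nearby columns are already used, and on the signed distances from the current row
to $0,j,k,i$, truncated at a fixed bound. These data take finitely many values,
so the transfer-matrix method gives a rational series. The same applies to
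$\tau_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Call an array indexed by nonnegative integers \emph{D-finite} if its generating
series is. By \cite{Lip88,Lip89}, over a field of characteristic zero, algebraic
series are D-finite, and sums, products and diagonals of D-finite series are
D-finite. Consequently, D-finite arrays are stable under sums, termwise products,
partial sums and identification of indices. With a single index, D-finite means
P-recursive.

In Theorem~\ref{thm:det}, use \eqref{eq:h}, expand
\[
(X^{(i)})^{-1}=\sum_{s\geq0}\bigl(-(H^{(i)})^{-1}\dot X^{(i)}\bigr)^s(H^{(i)})^{-1},
\]
keep the terms of degree at most $4g$, and apply \eqref{eq:theta}. As
$h_ih_{i-1}^{-1}$ contains at most two factors $(X^{(i)})^{-1}$, each term
contains at most $4g+2$ entries of $(H^{(i)})^{-1}$.

Therefore $\tau_i^{4g+2}V_i^{(g)}$ is a linear combination, independent of $i$,
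of sums over finitely many indices less than $i$. Each summand is a product of
factors $\tau_i$, of factors \eqref{eq:inverse}, and of coefficients of the series
of Lemma~\ref{lem:alg}, whose indices are summation indices, $i$ or $i-1$. By
Lemmas~\ref{lem:alg} and~\ref{lem:band}, all these arrays are D-finite over $\F$.
\end{proof}

\section{Mobiles and the large distance expansion}
\label{sec:mobiles}

In this section we prove Proposition~\ref{prop:exp}, then
Theorem~\ref{thm:main}. The letter $\theta$ denotes a constant in $(0,1)$, which
may be increased finitely many times. The norm of a matrix is the supremum of the
absolute values of its entries.

We first recall the bijection of \cite{BDG04}, extended to any genus by
\citet[Theorem~3]{Cha09}. It encodes a pointed hypermap by a \emph{mobile}, which
is a one-face map of the same genus. The mobile has a white or black vertex for
each face of that color, and a labeled vertex for each non-pointed vertex. An edge
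of type $j\to k$ gives an edge of the mobile carrying the step $j\to k$. This edge
joins a white vertex to a labeled vertex if $k=j+1$, and to a black vertex if
$k\leq j$.

Mobiles are characterized by local rules. Around a labeled vertex all steps are
equal. Around a white vertex they form a closed walk. Around a black vertex, read
in the opposite direction, they do so after insertion of steps $j\to j+1$. The
length of the walk is the degree of the face. Finally, the least integer that
appears is $0$.

The hypermap is $p$-periodic if and only if all steps satisfy $k\equiv j+1$ modulo
$p$, and we allow only such steps. We relax the last rule, asking only that all
integers be nonnegative. After a shift, $V_i^{(g)}$ then counts the mobiles of
genus $g$ with a marked corner at a labeled vertex whose steps are $i-1\to i$.

Plane subtrees hanging from an edge have generating functions $V_j$, $L_j$,
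$B_{jk}$ and $W_{jk}$. These correspond respectively to an edge leading from white
to labeled, from labeled to white, from white to black, and from black to white.
Let $P$ and $Q$ be the matrices, indexed by nonnegative integers, with nonzero
entries $P_{j,j-1}=V_j$, $P_{jk}=B_{jk}$ for $k\geq j$, $Q_{j,j+1}=1$ and
$Q_{jk}=W_{jk}$ for $k\leq j$. Decomposing at the first vertex gives
\citep[Section~2.2]{BEGO}
\begin{equation}\label{eq:system}
\begin{aligned}
V_j&=(1-L_j)^{-1},& L_j&=U(P)_{j-1,j},\\
B_{jk}&=\tilde U(Q)_{jk}\quad(k\geq j),\qquad& W_{jk}&=U(P)_{jk}\quad(k\leq j).
\end{aligned}
\end{equation}

Choose $\epsilon\in\F$ with $\max|x_k|<|\epsilon|<1$. Let $\bv_j$ be the vector
with components $V_j$, $L_j/\epsilon$, the $B_{j,j+s}$ with $s\leq\tilde q$ and the
$W_{j+s,j}$ with $s\leq q$, where $s\equiv-1$ modulo $p$, and $V_0=L_0=0$. We say
that the corresponding edges have \emph{index} $j$. The system \eqref{eq:system}
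expresses $\bv_j$ in terms of $\bv_{j-b},\dots,\bv_{j+b}$ for some fixed $b$, by a
rule which does not depend on $j$ for $j$ large. This rule is a contraction of the
unit ball. Hence $\bv_j=\bv_\infty+O(\theta^j)$, where $\bv_\infty$ is its constant
solution. The limits of $\sum_sP_{j,j+s}z^s$ and $\sum_sQ_{j,j+s}z^s$ are $\xi(z)$
and $\eta(z)$, which gives \eqref{eq:curve}.

Let $J$ be the Jacobian matrix of the right-hand sides of \eqref{eq:system}, in
the coordinates $\bv_j$, at the solution. It is a block band matrix with
$\|J\|<1$. Set
\[
\Delta(y)=\det\Bigl(1-\sum_sy^s\lim_{j\to\infty}J_{j,j+s}\Bigr)\in\F[y,y^{-1}].
\]
It does not vanish for $|y|=1$. We define $y_1,\dots,y_D$ as its nonzero roots,
where those with $|y|>1$ are replaced by their inverses.

\begin{lem}\label{lem:double}
For each $y=y_m$, there is $z\neq0$ with $\xi(z)=\xi(yz)$ and $\eta(z)=\eta(yz)$.
\end{lem}

\begin{proof}
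The statement is invariant under $y\mapsto1/y$, so assume $\Delta(y)=0$. There is
$\mathbf w\neq0$ such that $\bv_\infty+\delta y^j\mathbf w$, $j\in\Z$, solves the
bi-infinite version of \eqref{eq:system} modulo $\delta^2$.

The associated matrices $P$ and $Q$ commute, by the following argument of
\cite{BEGO}. The matrix $P-\tilde U(Q)$ is strictly lower triangular, so $[P,Q]$
is lower triangular. The matrix $Q-U(P)$ is strictly upper triangular, with
entries $1/V_j$ in position $(j-1,j)$, so $[P,Q]$ is upper triangular with zero
diagonal.

Let $\dot\xi(z)(yz)^j$ and $\dot\eta(z)(yz)^j$ be the coefficients of $\delta$ in
the images of the sequence $(z^j)$ by $P$ and $Q$. The commutation gives
\[
\dot\xi(z)\bigl(\eta(z)-\eta(yz)\bigr)=\dot\eta(z)\bigl(\xi(z)-\xi(yz)\bigr).
\]
Since $|y|\neq1$, the Laurent polynomial $\eta(z)-\eta(yz)$ has $q+1$ nonzero
roots, with multiplicity. If $\dot\eta=0$, then $\dot\xi=0$ and $\mathbf w=0$. So
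$\dot\eta$ is nonzero, and it has at most $q$ nonzero roots. The claim follows.
\end{proof}

The next lemma is our tool for showing that a sequence belongs to $\cE$.

\begin{lem}\label{lem:boot}
Let a sequence of vectors satisfy, for $j$ large,
\[
\sum_{|s|\leq b}C_sf_{j+s}=\Omega_j(f_{j-b},\dots,f_{j+b}).
\]
Assume that $\det\sum C_sy^s$ is not identically zero and that its nonzero roots
lie in $\Gamma$. Assume that $\Omega_j$ is a polynomial map of bounded degree with
coefficients in $\cE$, those of its linear part being $O(\theta^j)$. If
$f_j=O(\theta^j)$, or if $\Omega_j$ is affine and $f_j$ is bounded, then the
components of $f$ belong to $\cE$.
\end{lem}

\begin{proof}
Let $\cE_\rho$ be the set of sequences of the form (exponential polynomial)
$+\,O(\rho^j)$, and let $S$ be the shift. If $\mu\in\Gamma$ and
$(S-\mu)f\in\cE_\rho$, then $f\in\cE_\rho$. Indeed, $S-\mu$ is surjective on
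exponential polynomials, and its kernel is spanned by $\mu^j$. Moreover a sequence
$r_j=O(\rho^j)$ has a preimage which is $O(\rho^j)$, namely
$\sum_{k<j}\mu^{j-1-k}r_k$ if $|\mu|\leq\rho$, and $-\sum_{k\geq j}\mu^{j-1-k}r_k$
otherwise.

Suppose that $f=e+O(\rho^j)$, where $e$ is a vector of exponential polynomials.
We start from $e=0$, with $\rho=\theta$ in the first case and $\rho=1$ in the
second. In the first case we keep $\rho\leq\theta$, so that $e=O(\theta^j)$. In
both cases
\[
\Omega(f)=\Omega(e)+O((\rho\theta)^j)\in\cE_{\rho\theta}.
\]
Multiply the equation by the adjugate of $\sum C_sS^s$, and remove the factors
$S-\mu$ of the determinant one by one. We get $f\in\cE_{\rho\theta}$, and we
iterate.
\end{proof}

Call a sequence \emph{tame} if it belongs to $\cE$ and converges exponentially
fast. A band matrix is tame if each of its diagonals is, entry by entry within
blocks. Write the first equation of \eqref{eq:system} as $V_j(1-L_j)=1$, which only
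rescales one linearized equation. Then Lemma~\ref{lem:boot} applies to
$\bv_j-\bv_\infty$, so $\bv_j$ and $J$ are tame. It also applies to $u_j-1$, through
the equation $Vu_{j-1}u_{j+1}=V_ju_j^2$, whose only characteristic root is $1$.
This proves Proposition~\ref{prop:exp} for $(u_i)$ and for $g=0$.

In higher genus we need the matrix $G=(1-J)^{-1}$. Call \emph{line} a function
\[
\ell(j,k)=\mathbf 1_{j\leq k}\;\alpha\,C_jC_{j+1}\cdots C_{k-1}\,\beta,
\]
where $\alpha$ is a constant row, $\beta$ is a constant column, and the square
matrices $C_j$ have three properties: their entries are tame, the nonzero
eigenvalues of their limit lie in $\Gamma$, and
$C_j\cdots C_{k-1}=O(\theta^{k-j})$. For instance $\mathbf 1_{k=j+s}$ is a line for
every $s\geq0$, with $C_j$ a nilpotent Jordan block.

\begin{lem}\label{lem:green}
Each entry of the block $G_{jk}$ is a finite sum of expressions
$\sum_{m\geq0}f(m)\,\ell(m,j)\,\ell'(m,k)$, where $f$ is tame and $\ell,\ell'$ are
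lines.
\end{lem}

\begin{proof}
We use a Wiener--Hopf factorization $1-J=(1-K_+)(1-K_-)$, where $K_+$ is strictly
upper and $K_-$ is weakly lower block triangular. It amounts to the equation
$K=J+K_+K_-$ for $K=K_++K_-$. The right-hand side is a contraction on the matrices
of bandwidth $b$ and norm at most $\|J\|$, so there is a unique such solution. By
contraction again, its diagonals converge exponentially fast to the solution of
the translation-invariant equation. Let $K_\pm(z)$ be the limits of
$\sum_s(K_\pm)_{j,j+s}z^s$, so that
\[
\Delta(z)=\det(1-K_+(z))\,\det(1-K_-(z)).
\]

Let us apply Lemma~\ref{lem:boot} to the difference between $K$ and its limit. The
determinant of the linearized equation is nonzero at $y=1$, by contraction. If it
vanishes at $y\neq0$, there are matrices $\dot K_+(z)$, with positive powers of
$z$, and $\dot K_-(z)$, with nonpositive powers, not both zero, such that
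\[
(1-K_+(yz))^{-1}\dot K_+(z)=-\dot K_-(z)\,(1-K_-(z))^{-1}.
\]
This nonzero rational function vanishes at $0$ and is finite at $\infty$, so it has
a pole $z\in\K^*$. Then $z$ and $yz$ are roots of $\Delta$, and $y\in\Gamma$. Hence
$K$ is tame.

Write $1-K_-=R(1-K'_-)$, with $R$ block diagonal and $K'_-$ strictly lower
triangular. Lemma~\ref{lem:boot} with $b=0$ shows that $R^{-1}$ is tame, and so is
$K'_-$. We have
\[
G=(1-K'_-)^{-1}R^{-1}(1-K_+)^{-1}.
\]
The blocks of $(1-K_+)^{-1}$ in row $m$ satisfy a recurrence of order $b$ in the
column index, starting from the identity in column $m$. So their entries are
lines, the $C_j$ being the block companion matrices of this recurrence. Indeed, a
product of $b$ of these matrices has norm at most $\|J\|$, and the nonzero
eigenvalues of their limit are inverses of roots of $\det(1-K_+(z))$. The same
argument applies to the transpose of $(1-K'_-)^{-1}$.
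\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $g\geq1$. We use the scheme decomposition of \cite{CMS09} and \cite{Cha09}. In
a mobile counted by $V_i^{(g)}$, repeatedly remove the leaves other than the root
vertex, that is, the vertex of the marked corner. In what remains, call
\emph{nodes} the root vertex and the vertices of degree at least $3$. They are
joined by chains of bivalent vertices. Replacing each chain by an edge gives a
rooted one-face map, the scheme. There are finitely many schemes by Euler's
relation, and they have no symmetry.

Orient each chain. A bivalent vertex with its removed subtrees is counted by an
entry of $J$. So chains with given first and last edges are counted by an entry of
$G$, up to a constant due to $\epsilon$. The chain edges at a node have indices
$j+s_1,j+s_2,\dots$, with bounded offsets $s_l\geq0$, one of which is zero. Once the
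offsets and the kinds of these edges are fixed, the weight of the node with its
subtrees is, for $j$ large, a fixed polynomial in nearby vectors $\bv_{j+s}$. It is
thus tame.

We impose the offsets by means of lines $\mathbf 1_{k=j+s}$, and apply
Lemma~\ref{lem:green} to the chains. Then $V_i^{(g)}$ becomes a finite sum of
expressions
\[
\Sigma_i=\sum_{\substack{(j_v)\in\mathbb N^{\mathcal V}\\ j_o=i}}\
\prod_{v\in\mathcal V}f_v(j_v)\prod_{e:v\to v'}\ell_e(j_v,j_{v'}).
\]
Here $\mathcal V$ is the vertex set of a finite connected directed multigraph with
a root $o$, the $f_v$ are tame and the $\ell_e$ are lines.

We evaluate $\Sigma_i$ level by level. Put $I_j=\{v:j_v\leq j\}$. In a nonzero
term, no arrow enters $I_j$ from its complement. To each set $I$ with this
property, attach the tensor product of the spaces on which the matrices $C$ of the
arrows leaving $I$ act. The summand is then the ordered product over $j$ of
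matrices $\mathbf C_j(I_{j-1},I_j)$, made of the following factors:
\begin{itemize}
\item $C_{j-1}$ for each arrow leaving $I_{j-1}$,
\item $f_v(j)$ for each $v\in I_j\setminus I_{j-1}$,
\item $\alpha$ for each arrow starting at such a $v$, and $\beta$ for each arrow
ending there.
\end{itemize}
These blocks form a finite matrix $\mathbf C_j$ with tame entries. It is block
triangular for inclusion, and its diagonal blocks are tensor products of matrices
$C_{j-1}$. So the nonzero eigenvalues of its limit lie in $\Gamma$.

Summing over the levels up to $j$ gives a row vector $\lambda_j$, with
$\lambda_j=\lambda_{j-1}\mathbf C_j$. Summing over the levels above $j$ gives a
column vector $\lambda'_j$, which we consider on nonempty sets $I$ only. There the
sums converge, since the graph is connected and lines decay, and
$\lambda'_{j-1}=\mathbf C_j\lambda'_j$. Both vectors are bounded, by the
ultrametric inequality. By the affine case of Lemma~\ref{lem:boot}, their
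components belong to $\cE$. Finally
$\Sigma_i=\lambda_{i-1}\mathbf C^o_i\lambda'_i$, where $\mathbf C^o_i$ retains the
blocks $(I,I')$ with $o\in I'\setminus I$. Hence $(\Sigma_i)\in\cE$.
\end{proof}

We may now bring the two halves of the argument together.

\begin{lem}\label{lem:rigid}
A P-recursive sequence $f\in\cE$ coincides with an exponential polynomial from some
rank on.
\end{lem}

\begin{proof}
A nonzero exponential polynomial whose bases all satisfy $|\mu|>\rho$ is not
$O(\rho^i)$. Indeed, suitable operators $S-\mu$ reduce it to a single term $c\mu^i$
with $c\neq0$. Therefore $f$ has a well-defined expansion $\sum_\mu c_\mu(i)\mu^i$,
with finitely many terms such that $|\mu|>\rho$, for each $\rho>0$.

Let $\mathcal D=\sum_{s=0}^ma_s(i)S^s$ annihilate $f$, with $a_0\neq0$. It maps
$c_\mu(i)\mu^i$ to a polynomial times $\mu^i$, and it preserves $O(\rho^i)$. So it
annihilates each term of the expansion. Looking at the highest power of $i$, we see
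that $c_\mu\neq0$ implies $\sum_s\mu^s[t^d]a_s(t)=0$, where $d=\max\deg a_s$. Hence
the expansion is finite.

The remainder $r$ is annihilated by $\mathcal D$, and is $O(\rho^i)$ for all
$\rho>0$. The residue field of $\K$ is $\mathbb C$, so each $|a_s(i)|$ is constant
for large integers $i$. Thus $|r_i|\leq C\sup_{j>i}|r_j|$ for $i$ large and some
constant $C$. Iterating, $|r_i|\leq C^k\sup_{j\geq i+k}|r_j|$, which tends to $0$ as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (1) is Lemma~\ref{lem:double}. By Theorem~\ref{thm:det} we have
$V_i=V\tau_{i-1}\tau_{i+1}/\tau_i^2$. Comparing with \eqref{eq:u} gives
$\tau_i=c\gamma^iu_i$ for some $c,\gamma\in\K^*$. By
Proposition~\ref{prop:rec}, the sequences $u_i$ and $u_i^{4g+2}V_i^{(g)}$ are
P-recursive. By Proposition~\ref{prop:exp} they belong to $\cE$. By
Lemma~\ref{lem:rigid} they are eventually exponential polynomials.

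It remains to see that the coefficients lie in $\F$. Since $u_i\to1$, the dominant
term of $\tau_i$ is $c\gamma^i$. As $\sum\tau_it^i\in\F(t)$, we get
$c,\gamma\in\F$. Our exponential polynomials thus have their bases and their values
in $\F$, hence also their coefficients.
\end{proof}

\section{Application to constellations}
\label{sec:appl}

Let $p\geq2$ and let all black faces have degree $p$. Their number is determined by
the white faces, so we may give them the weight $1$. Indeed, the weights
$(x_k,\tilde x_1=1)$ are equivalent to $(x_kc^{-k},\tilde x_1=c)$, which are
admissible for $|c|<1$ close to $1$. This change only rescales $z$, $\xi$ and
$\eta$. The system \eqref{eq:curve} then gives
\[
\xi(z)=\frac Vz+z^{p-1},\qquad
\eta(z)=z+\sum_k\sum_{m=1}^kx_k\binom{kp-1}{k-m}V^{k(p-1)+m-1}z^{1-mp},
\]
and $V=1+\sum_kx_k\binom{kp-1}kV^{k(p-1)}$. For $0<|y|<1$, the equation
$\xi(z)=\xi(yz)$ reads $z^p=V/(y+\dots+y^{p-1})$. Substituting in
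$\eta(z)=\eta(yz)$, we obtain the following.

\begin{cor}
For $p$-constellations of any genus with bounded face degrees, formula
\eqref{eq:main} holds with $y_1,\dots,y_D$ the roots, with $0<|y|<1$, of
\[
\sum_kx_kV^{k(p-1)-1}\sum_{m=1}^k\binom{kp-1}{k-m}
(y+\dots+y^{p-1})^m\,(y^{-1}+\dots+y^{1-mp})=1.
\]
\end{cor}

In positive genus, a hypermap with these face degrees need not be $p$-periodic.
Applying Theorem~\ref{thm:main} with period $1$ counts all such hypermaps, and
changes neither $\xi$, $\eta$ nor $u_i$. So the corollary holds for this larger
family too, with other polynomials $\Phi_g$.

For example, consider hypermaps whose faces are all triangles, with a weight $x$
per white face. Then $V=1+2xV^2$, and the only root is given by
$xV(y+2+y^{-1})=1$. The planar formula of \cite{BDG03b}, derived combinatorially by
\cite{AB12}, amounts to $u_i=(1-y^{i+1})(1-y^{i+2})(1-y^{i+3})$. Hence, whether or
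not $3$-periodicity is required, Eulerian triangulations of genus $g$ satisfy
\[
V_i^{(g)}=\frac{\Phi_g(i,y^i)}
{\bigl((1-y^{i+1})(1-y^{i+2})(1-y^{i+3})\bigr)^{4g+2}}
\]
for $i$ large enough. Here $\Phi_g$ is a polynomial in both variables, since
$V_i^{(g)}$ is bounded.

\begin{thebibliography}{99}

\bibitem[Abdesselam et~al.(2014)]{AAM14}
A.~Abdesselam, G.~W. Anderson, and A.~R. Miller.
Tridiagonalized GUE matrices are a matrix model for labeled mobiles.
arXiv:1404.7415, 2014.

\bibitem[Albenque and Bouttier(2012)]{AB12}
M.~Albenque and J.~Bouttier.
Constellations and multicontinued fractions: application to Eulerian
triangulations. In \emph{Proceedings of FPSAC 2012}. arXiv:1112.6379.

\bibitem[Albenque and Bouttier(2026)]{AB26}
M.~Albenque and J.~Bouttier.
The slice decomposition of planar hypermaps, 2026.

\bibitem[Berg\`ere et~al.(2023)]{BEGO}
M.~Berg\`ere, B.~Eynard, E.~Guitter, and S.~Oukassi.
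Counting mobiles by integrable systems. arXiv:2312.08196, 2023.

\bibitem[Bolthausen(2014)]{Bol14}
E.~Bolthausen.
An iterative construction of solutions of the TAP equations for the
Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 325:333--366, 2014.

\bibitem[Bonzom et~al.(2022)]{BCCG}
V.~Bonzom, G.~Chapuy, S.~Charbonnier, and E.~Garcia-Failde.
Topological recursion for Orlov--Scherbin tau functions, and constellations with
internal faces. arXiv:2206.14768, 2022.

\bibitem[Bouttier and Guitter(2012)]{BG12}
J.~Bouttier and E.~Guitter.
Planar maps and continued fractions. \emph{Comm. Math. Phys.}, 309:623--662, 2012.

\bibitem[Bouttier et~al.(2003a)]{BDG03a}
J.~Bouttier, P.~Di~Francesco, and E.~Guitter.
Geodesic distance in planar graphs. \emph{Nuclear Physics B}, 663:535--567, 2003.

\bibitem[Bouttier et~al.(2003b)]{BDG03b}
J.~Bouttier, P.~Di~Francesco, and E.~Guitter.
Statistics of planar graphs viewed from a vertex: a study via labeled trees.
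\emph{Nuclear Physics B}, 675:631--660, 2003.

\bibitem[Bouttier et~al.(2004)]{BDG04}
J.~Bouttier, P.~Di~Francesco, and E.~Guitter.
Planar maps as labeled mobiles. \emph{Electron. J. Combin.}, 11:R69, 2004.

\bibitem[Chapuy(2009)]{Cha09}
G.~Chapuy.
Asymptotic enumeration of constellations and related families of maps on
orientable surfaces. \emph{Combin. Probab. Comput.}, 18:477--516, 2009.
Numbering as in arXiv:0805.0352.

\bibitem[Chapuy et~al.(2009)]{CMS09}
G.~Chapuy, M.~Marcus, and G.~Schaeffer.
A bijection for rooted maps on orientable surfaces.
\emph{SIAM J. Discrete Math.}, 23:1587--1611, 2009.

\bibitem[Di~Francesco(2005)]{DF05}
P.~Di~Francesco.
Geodesic distance in planar graphs: an integrable approach.
\emph{Ramanujan J.}, 10:153--186, 2005.

\bibitem[Eynard(2016)]{Eyn16}
B.~Eynard. \emph{Counting surfaces}. Birkh\"auser, 2016.

\bibitem[Eynard and Orantin(2008)]{EO08}
B.~Eynard and N.~Orantin.
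Topological expansion and boundary conditions.
\emph{J. High Energy Phys.}, 06:037, 2008.

\bibitem[Guitter(2010)]{Gui10}
E.~Guitter.
Distance statistics in large toroidal maps. arXiv:1003.0372, 2010.

\bibitem[Lipshitz(1988)]{Lip88}
L.~Lipshitz.
The diagonal of a D-finite power series is D-finite.
\emph{J. Algebra}, 113:373--378, 1988.

\bibitem[Lipshitz(1989)]{Lip89}
L.~Lipshitz.
D-finite power series. \emph{J. Algebra}, 122:353--373, 1989.

\end{thebibliography}
\end{document}
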